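\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tri}{\triangle}

\title{Hexagonal structure in Apollonian solutions of the sandpile PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scaling limit of the \emph{Abelian sandpile} obeys a PDE defined by an Apollonian circle packing. Levine, Pegden and Smart proved that this equation has fractal, piecewise quadratic solutions. We give a short proof of their theorem. It rests on the dissection of a convex hexagon with three right angles into three triangles and three hexagons of the same kind. The triangles produced by repeating the dissection are the quadratic pieces of the solution, and grouping them by Hessian recovers the \emph{Apollonian triangulation}.
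\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In the Abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW}, a site of $\Z^2$ that holds four or more chips sends one to each neighbor. A large pile at the origin relaxes to a fractal arrangement of periodic patches. Pegden and Smart \cite{PS13} showed that this arrangement has a scaling limit, governed by a degenerate elliptic equation. Levine, Pegden and Smart identified the equation in \cite{LPS17}, and in \cite{LPS} they constructed exact solutions that model the observed patches. This article gives a simpler proof of the main theorem of \cite{LPS}.

\subsection{Apollonian structure}
Identify $\R^2$ with $\C$. As in \cite{LPS}, the circle $C$ with center $c\in\C$ and radius $r>0$ is encoded by the symmetric matrix
\[
m(C):=\frac12\begin{bmatrix} r+2+\operatorname{Re}c&\operatorname{Im}c\\ \operatorname{Im}c& r+2-\operatorname{Re}c\end{bmatrix}.
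\]
Matrices are called \emph{externally tangent} when their circles are. For a set $\mathcal P$ of symmetric matrices, $\mathcal P^\downarrow$ is the set of symmetric $B$ such that $A-B$ is positive semidefinite for some $A\in\mathcal P$.

Let $A_j=m(C_j)$, $j=1,2,3$, be pairwise externally tangent. Their discs leave two gaps on the Riemann sphere. Inscribing a circle in every gap, and repeating forever, produces an \emph{Apollonian packing}. Filling only the bounded gap in this way produces the \emph{downward packing}, which also includes $C_1,C_2,C_3$. We write $\aaa(A_1,A_2,A_3)$ and $\aaa^-(A_1,A_2,A_3)$ for the sets of matrices of the bounded discs in these two packings.

\subsection{The sandpile PDE}
By \cite{LPS17}, the equation of the scaling limit is $D^2u\in\partial\, m(\bbb)^\downarrow$, where $\bbb$ consists of the circles in a periodic array of Apollonian packings of strips. This motivates the following result, which is \cite[Theorem~1.3]{LPS} in the stronger form established in Section~7 of that paper.

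\begin{theorem}[Piecewise Quadratic Solutions, \cite{LPS}]
\label{t.main}
Let $A_1,A_2,A_3$ be pairwise externally tangent. There are a convex hexagon $Z\subset\R^2$ and a function $u\in C^{1,1}(Z)$ such that
\[
D^2u\in\partial\aaa(A_1,A_2,A_3)^\downarrow
\]
holds in the viscosity sense in the interior of $Z$. Up to a null set, $Z$ is a disjoint union of open triangles on each of which $u$ is quadratic. The set of Hessians of these quadratics is exactly $\aaa^-(A_1,A_2,A_3)$.
\end{theorem}

When $C_1,C_2,C_3\in\bbb$, the proof also shows that $u$ solves the sandpile PDE. Our solution has the geometry described in \cite[Theorems~7.1 and~7.2]{LPS}; the relevant definitions are recalled in Section~\ref{s.tri}.

\begin{theorem}[Apollonian Triangulations, \cite{LPS}]
\label{t.tri}
For each circle $C$ of the downward packing, let $\ttt_C$ be the closure of the union of the triangles with Hessian $m(C)$ constructed for Theorem~\ref{t.main}. The sets $\ttt_C$ form an Apollonian triangulation with closure $Z$, and $D^2u=m(C)$ throughout the interior of $\ttt_C$.
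\end{theorem}

\begin{remark}
Two points in the wording of \cite[Theorem~1.3]{LPS} call for comment. First, the closures of the pieces are said there to cover $Z$. What is proved, there and here, is that the union of the pieces has full measure and hence is dense. The literal wording is met trivially by shrinking $Z$ to one piece. Second, if one circle of the packing encloses the others, then its disc is its exterior, as in \cite[Section~4]{LPS}, and we assign it no matrix. Such a convention is needed: otherwise the circles strictly inside it would give interior points of $\aaa(A_1,A_2,A_3)^\downarrow$.
\end{remark}

The proof in \cite{LPS} first builds the curved boundaries of the sets $\ttt_C$, using a median rule derived from M\"obius transformations and several angle estimates. It then fits a quadratic into each curved gap by means of two interpolation lemmas, and compares areas of curved regions to get full measure. For the solution on a square, Pegden and Smart \cite[Section~4]{PS20} later expressed the construction as a complex-linear recursion on triangles and gradient values. Their triangles overlap, later ones overwriting earlier ones, and for proofs they refer to \cite{LPS,LPS17}. Related discrete structures are due to Caracciolo, Paoletti and Sportiello \cite{CPS,Paoletti}.

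We use the vertex recursion of \cite{PS20} and, as there, piecewise affine approximations of the gradient. The outer hexagon $Z$, the relation \eqref{e.centers} between directions and centers, and the centroid rule for refining one boundary curve all appear in \cite{LPS}. The new observation is that \emph{every} triangle of the recursion lies in a convex hexagon given by the same formula as $Z$, and that these hexagons dissect one another exactly. Disjointness of the pieces, continuity of the gradient and full measure then reduce to statements about a single polygon. No curve enters the proof of Theorem~\ref{t.main}, and no result of the papers above is assumed.

\subsection{Overview}
Section~\ref{s.prelim} contains notation and a standard fact about viscosity solutions. Section~\ref{s.pack} attaches a triangle to three tangent circles, and Section~\ref{s.hex} gives the dissection. Theorem~\ref{t.main} is proved in Section~\ref{s.pq} and Theorem~\ref{t.tri} in Section~\ref{s.tri}. Section~\ref{s.Q} poses a question.

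\section{Preliminaries}
\label{s.prelim}

Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $i=\sqrt{-1}$. The circles $C_0,\dots,C_3$ have centers $c_0,\dots,c_3$ and radii $r_0,\dots,r_3$.

\subsection{Some matrix geometry}
Each real-linear map of $\C$ can be written uniquely as
\[
L_{c,r}(z):=\bar c z+r\bar z\qquad(c,r\in\C).
\]
For the circle $C$ with center $c$ and radius $r$, put $L_C:=L_{c,r}$. Then
\begin{equation}
\label{e.m}
m(C)z=z+\tfrac12\overline{L_C(z)}.
\end{equation}
The eigenvalues of $m(C')-m(C)$ are $\frac12(r'-r\pm|c'-c|)$. So $m(C)\le m(C')$ exactly when the disc of $C$ is contained in the disc of $C'$.

\subsection{Viscosity solutions}
Let $\Gamma=\Gamma^\downarrow$. A continuous function $u$ satisfies $D^2u\in\partial\Gamma$ in the \emph{viscosity sense} if, for smooth $\varphi$, the matrix $D^2\varphi(x_0)$ lies in the closure of $\Gamma$ whenever $\varphi$ touches $u$ from below at $x_0$, and in the closure of the complement of $\Gamma$ whenever $\varphi$ touches $u$ from above at $x_0$. The next proof is the usual contact set argument, also used in \cite[Section~2.3]{LPS}.

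\begin{proposition}
\label{p.visc}
Let $\ddd$ be a family of circles whose bounded open discs are disjoint, and let $\Gamma=m(\ddd)^\downarrow$. Let $\Omega\subset\R^2$ be open and $u\in C^{1,1}(\Omega)$. If almost every point has a neighborhood on which $u$ is quadratic with Hessian in $m(\ddd)$, then $D^2u\in\partial\Gamma$ in the viscosity sense.
\end{proposition}

\begin{proof}
Fix $\ep>0$. If $A\in m(\ddd)$, then $A+\ep I\notin\Gamma$, since no disc of $\ddd$ contains an enlargement of a disc of $\ddd$.

Let $\varphi$ touch $u$ at $x_0$ from below ($\sigma=1$) or from above ($\sigma=-1$). On a small closed ball about $x_0$, of radius at most $\ep$, the function $v=\sigma(u-\varphi)+\frac\ep2|x-x_0|^2$ has a strict minimum at $x_0$. So for every small $\xi\in\R^2$, the minimum of $v(x)-\xi\cdot x$ on this ball is attained at an interior point $y$, and $Dv(y)=\xi$. The Lipschitz map $Dv$ sends null sets to null sets, so these points $y$ do not form a null set. Near one of them, $u$ is quadratic with Hessian $A\in m(\ddd)$, and $D^2v(y)\ge0$. If $\sigma=1$, then $D^2\varphi(y)-\ep I\le A$, so $D^2\varphi(y)-\ep I\in\Gamma$. If $\sigma=-1$, then $D^2\varphi(y)+2\ep I\ge A+\ep I$, so $D^2\varphi(y)+2\ep I\notin\Gamma$. Now let $\ep\to0$.
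\end{proof}

\section{Apollonian circle packings}
\label{s.pack}

We recall the elementary structure of a downward packing. Three pairwise externally tangent discs cover the sides of the triangle formed by their centers. The bounded gap lies inside this triangle, and the other gap lies outside. The circle $C_0$ inscribed in the bounded gap is the \emph{successor} of its \emph{parents} $C_1,C_2,C_3$, and is smaller than each of them. It splits the gap into three, which belong to the triples obtained by replacing one $C_j$ with $C_0$.

Starting from one triple of \emph{level} $0$, this rule gives $3^n$ triples of level $n$. Their successors are the circles of level $n+1$. Among the other circles of equal or lower level, a successor meets only its parents. Hence every pairwise tangent triple of the downward packing occurs at some level.

For $p=(p_1,p_2,p_3)\in\C^3$ put
\[
e_j:=p_k-p_l.
\]
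When $T=\tri p_1p_2p_3$ is nondegenerate, let $\theta_j$ be its angle at $p_j$ and $h_j$ the length of its altitude from $p_j$. We tie triangles to circles by the relation
\begin{equation}
\label{e.centers}
c_j=c_0-(r_0+r_j)\,e_j/\bar e_j\qquad(j=1,2,3).
\end{equation}

\begin{lemma}
\label{l.circles}
Let $C_1,C_2,C_3$ be pairwise externally tangent.
\begin{enumerate}
\item[(a)] If a circle $C_0$ and an acute counterclockwise triangle satisfy \eqref{e.centers}, then $C_0$ is the successor of $C_1,C_2,C_3$.
\item[(b)] If $C_0$ is the successor and $C_1,C_2,C_3$ are numbered clockwise around it, then some acute counterclockwise triangle satisfies \eqref{e.centers} and
\begin{equation}
\label{e.radii}
\frac{h_j}{|e_j|}=\frac{r_j}{r_0+r_j}\qquad(j=1,2,3).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In a counterclockwise triangle, the direction of $e_k$ is that of $e_j$ turned by $\pi-\theta_l$. So $e_k/\bar e_k$ is the unit vector $e_j/\bar e_j$ turned clockwise by $2\theta_l$.

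(a) By \eqref{e.centers}, $C_0$ is externally tangent to each $C_j$. The angles $2\theta_l$ are less than $\pi$ and sum to $2\pi$, so $c_0$ is inside $\tri c_1c_2c_3$. Thus $C_0$ is inscribed in the bounded gap.

(b) Since $c_0$ is inside $\tri c_1c_2c_3$, the angles $\theta_l:=\frac12\angle c_jc_0c_k$ are acute and sum to $\pi$. Take a counterclockwise triangle with these angles, and rotate it until \eqref{e.centers} holds for one $j$, and hence for all. The law of cosines in $\tri c_jc_0c_k$ reads
\[
(r_j+r_k)^2=(r_j-r_k)^2+4(r_0+r_j)(r_0+r_k)\sin^2\theta_l,
\]
that is,
\begin{equation}
\label{e.cos}
\sin^2\bigl(\tfrac12\angle c_jc_0c_k\bigr)=\frac{r_j}{r_0+r_j}\cdot\frac{r_k}{r_0+r_k}.
\end{equation}
As $h_j=|e_k|\sin\theta_l$ and $h_k=|e_j|\sin\theta_l$, the left side also equals $(h_j/|e_j|)(h_k/|e_k|)$. Three positive numbers are determined by their pairwise products, so \eqref{e.radii} follows.
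\end{proof}

\section{Geometry of the hexagons}
\label{s.hex}

For $p\in\C^3$ define
\[
a_j:=p_j+ie_j,\qquad g:=\tfrac13(p_1+p_2+p_3),\qquad q_j:=g+\tfrac i3e_j.
\]
We write $a_j(p)$, $g(p)$, and so on when the triple needs to be named. Note that
\begin{equation}
\label{e.right}
a_k-p_j=ie_k-e_l=i(a_l-p_j).
\end{equation}

\begin{definition}
The triple $p$ is \emph{admissible} if $p_1,a_3,p_2,a_1,p_3,a_2$ are, in counterclockwise order, the vertices of a convex hexagon $H(p)$ with all angles less than $\pi$. This hexagon consists of $T=\tri p_1p_2p_3$ and three \emph{ears} $E_j:=\tri p_ka_jp_l$. The \emph{tip} $K_j$ is the image of $E_j$ under the homothety with center $a_j$ and ratio $\frac23$.
\end{definition}

\begin{lemma}
\label{l.adm}
The triple $p$ is admissible if and only if $T$ is counterclockwise and acute and $h_j<|e_j|$ for all $j$. In this case $H(p)$ has a right angle at each $p_j$.
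\end{lemma}

\begin{proof}
Both conditions make $T$ counterclockwise. Then $ie_j$ is an outward normal to the side $p_kp_l$, so $a_j$ lies on the line of the altitude from $p_j$, at signed distance $|e_j|-h_j$ beyond that side.

If $p$ is admissible, this distance is positive. The angle of $H(p)$ at $p_j$ is $\pi/2$ by \eqref{e.right}, and it strictly contains the angle of $T$.

Conversely, under the stated conditions the ears lie in the three half-strips erected outward on the sides of $T$. So the hexagon is simple and counterclockwise. Its angles are less than $\pi$ at the $a_j$, and equal to $\pi/2$ at the $p_j$ by \eqref{e.right}. Hence it is convex.
\end{proof}

The three \emph{children} $p^1,p^2,p^3$ of $p\in\C^3$ are defined by
\[
(p^j_j,\,p^j_k,\,p^j_l):=(p_j,\,q_l,\,q_k).
\]
A superscript $j$ marks the objects attached to $p^j$. For every $p\in\C^3$ we have
\begin{equation}
\label{e.child}
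q_j=\frac{p_k+a_j+p_l}3,\qquad a^j_j=g,\qquad a^j_k=\frac{2p_j+a_k}3,\qquad a^j_l=\frac{2p_j+a_l}3.
\end{equation}
The first identity is immediate. For the others, translate so that $g=0$. Then $q_l-q_k=\frac i3(e_l-e_k)=ip_j$, and therefore
\begin{align*}
a^j_j&=p_j+i(q_l-q_k)=0,\\
a^j_k&=q_l+i(q_k-p_j)=(1+i)q_k=\tfrac13(ie_k-e_k)=\tfrac13(2p_j+a_k),\\
a^j_l&=q_k+i(p_j-q_l)=(1-i)q_l=\tfrac13(ie_l+e_l)=\tfrac13(2p_j+a_l).
\end{align*}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=3.6]
\coordinate (p1) at (0,1);
\coordinate (p2) at (-0.866,-0.5);
\coordinate (p3) at (0.866,-0.5);
\coordinate (a1) at (0,-0.732);
\coordinate (a2) at (0.634,0.366);
\coordinate (a3) at (-0.634,0.366);
\coordinate (q1) at (0,-0.577);
\coordinate (q2) at (0.5,0.289);
\coordinate (q3) at (-0.5,0.289);
\coordinate (g) at (0,0);
\filldraw[fill=black!20] (-0.577,-0.577)--(a1)--(0.577,-0.577)--cycle;
\filldraw[fill=black!20] (0.789,-0.211)--(a2)--(0.211,0.789)--cycle;
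\filldraw[fill=black!20] (-0.789,-0.211)--(a3)--(-0.211,0.789)--cycle;
\draw[thick] (p1)--(a3)--(p2)--(a1)--(p3)--(a2)--cycle;
\draw (g)--(q1) (g)--(q2) (g)--(q3);
\draw[dashed,gray] (p1)--(p2)--(p3)--cycle;
\foreach \x in {p1,p2,p3,a1,a2,a3,q1,q2,q3,g} \fill (\x) circle (0.011);
\node[above] at (p1) {$p_1$};
\node[left] at (p2) {$p_2$};
\node[right] at (p3) {$p_3$};
\node[below] at (a1) {$a_1$};
\node[above right] at (a2) {$a_2$};
\node[above left] at (a3) {$a_3$};
\node at (0,-0.645) {\small $q_1$};
\node at (0.565,0.315) {\small $q_2$};
\node at (-0.565,0.315) {\small $q_3$};
\node[above] at (g) {$g$};
\node at (0,0.45) {$H(p^1)$};
\node at (-0.35,-0.22) {$H(p^2)$};
\node at (0.35,-0.22) {$H(p^3)$};
\end{tikzpicture}
\caption{\label{f.hex}The dissection of $H(p)$ into three tips (shaded) and three hexagons. The triangle $T$ is dashed.}
\end{figure}

\begin{lemma}[Dissection]
\label{l.dissect}
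If $p$ is admissible, then so are its children. The tips $K_1,K_2,K_3$ and the hexagons $H(p^1),H(p^2),H(p^3)$ have disjoint interiors, and their union is $H(p)$.
\end{lemma}

\begin{proof}
See Figure~\ref{f.hex}. Cutting the tips off $H(p)$ leaves a convex nonagon. It contains $T$, so $g$ is an interior point. The cut across $E_j$ runs from $\frac13(2p_k+a_j)$ to $\frac13(2p_l+a_j)$ and has midpoint $q_j$. The segments $gq_j$ point along the outward normals of $T$, so the angles between them are $\pi-\theta_j<\pi$. They therefore divide the nonagon into three convex hexagons. The one containing $p_j$ has the counterclockwise vertices
\[
p_j,\quad \tfrac13(2p_j+a_l),\quad q_l,\quad g,\quad q_k,\quad \tfrac13(2p_j+a_k).
\]
By \eqref{e.child}, these are $p^j_j,a^j_l,p^j_k,a^j_j,p^j_l,a^j_k$.
\end{proof}

\section{Fractal solutions to the sandpile PDE}
\label{s.pq}

In view of \eqref{e.m}, we look for a Lipschitz map $F$ with linear part $L_C$ on the pieces belonging to $C$. The gradient of $u$ will be $z+\frac12\overline{F(z)}$.

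\subsection{The recursive construction}
Given an admissible $p$ and any $w\in\C^3$, let $F_{p,w}:H(p)\to\C$ be the continuous map that is real-affine on each of $T,E_1,E_2,E_3$ and sends
\[
p_j\mapsto w_j,\qquad a_j(p)\mapsto a_j(w)\qquad(j=1,2,3).
\]

\begin{lemma}
\label{l.linear}
Write the linear part of $F_{p,w}$ as $L_{c_0,-r_0}$ on $T$ and as $L_{c_j,r_j}$ on $E_j$, with complex coefficients. If one of $r_0,\dots,r_3$ is real and positive, then all are, and \eqref{e.centers} and \eqref{e.radii} hold.
\end{lemma}

\begin{proof}
Put $\Lambda=L_{c_0,-r_0}$ and $N=L_{c_j,r_j}-\Lambda$. The affine maps used on $E_j$ and on $T$ agree on the line $p_kp_l$. So $N(e_j)=0$, which says that
\begin{equation}
\label{e.edge}
(\bar c_j-\bar c_0)e_j=-(r_0+r_j)\bar e_j.
\end{equation}
It follows that $N(ie_j)=-2i(r_0+r_j)\bar e_j$.

We evaluate the difference of the two affine maps at $a_j$ in two ways. Since $a_j$ is the foot of the altitude plus $(1-h_j/|e_j|)\,ie_j$, the difference is $(1-h_j/|e_j|)N(ie_j)$. Since $w_k-w_l=\Lambda(e_j)$, it is also
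\[
\bigl(w_j+i\Lambda(e_j)\bigr)-\bigl(w_j+\Lambda(ie_j)\bigr)=-2ir_0\bar e_j.
\]
Hence $(1-h_j/|e_j|)(r_0+r_j)=r_0$. As $0<h_j<|e_j|$, each $r_j$ is a positive multiple of $r_0$. This gives the first claim and \eqref{e.radii}. Conjugating \eqref{e.edge} then gives \eqref{e.centers}.
\end{proof}

\begin{definition}
The pair $(p,w)$ \emph{carries} a triple $(C_1,C_2,C_3)$ of pairwise externally tangent circles if $p$ is admissible and $F_{p,w}$ has linear part $L_{C_j}$ on $E_j$ for each $j$. We then call $C_j$ the \emph{label} of $E_j$ and of $K_j$.
\end{definition}

\begin{lemma}
\label{l.start}
Any three pairwise externally tangent circles, suitably numbered, are carried by some pair $(p,w)$.
\end{lemma}

\begin{proof}
Let $C_0$ be the successor and take $p$ from Lemma~\ref{l.circles}(b). It is admissible by \eqref{e.radii} and Lemma~\ref{l.adm}. Set $w_j=L_{c_0,-r_0}(p_j)$. The relations \eqref{e.centers} and \eqref{e.radii} determine $c_j$ and $r_j$ from $p,c_0,r_0$. So by Lemma~\ref{l.linear}, the linear part on $E_j$ is $L_{C_j}$.
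\end{proof}

\begin{lemma}
\label{l.step}
Let $(p,w)$ carry $(C_1,C_2,C_3)$, and let $C_0$ be the successor. Then $(p^j,w^j)$ carries the triple obtained by replacing $C_j$ with $C_0$. The three maps $F_{p^j,w^j}$, together with the restriction of $F_{p,w}$ to the tips, form a continuous map on $H(p)$ that equals $F_{p,w}$ on $\partial H(p)$.
\end{lemma}

\begin{proof}
By \eqref{e.child}, the vertices of the ear $E^j_k$ are convex combinations of the vertices of $E_k$, and the same combinations hold for $w$. So $F_{p^j,w^j}=F_{p,w}$ on $E^j_k\subset E_k$, and likewise on $E^j_l\subset E_l$.

The remaining ear is $E^j_j=\tri q_lgq_k$. Since $T$ is acute, Lemmas~\ref{l.linear} and~\ref{l.circles}(a) show that the linear part of $F_{p,w}$ on $T$ is $\Lambda=L_{c_0,-r_0}$, where $c_0$ and $r_0$ are the center and radius of the successor. Now $L_{C_0}(iz)=i\Lambda(z)$, and $\Lambda$ sends $e_s(p)$ to $e_s(w)$ for $s=1,2,3$. So the affine map
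\[
f(z):=g(w)+L_{C_0}\bigl(z-g(p)\bigr)
\]
sends $g(p)$ to $g(w)$ and each $q_s(p)$ to $q_s(w)$. Thus $F_{p^j,w^j}=f$ on $E^j_j$ for every $j$, which proves the first claim.

Two children meet along a segment $gq_s$, where both maps equal $f$. The other four sides of $H(p^j)$ lie in $E^j_k\cup E^j_l$, where its map equals $F_{p,w}$. This proves the second claim.
\end{proof}

Now let $A_j=m(C_j)$ be given. Choose $(p,w)$ by Lemma~\ref{l.start}, and put $Z=H(p)$ and $F_0=F_{p,w}$. Applying Lemmas~\ref{l.dissect} and~\ref{l.step} repeatedly, we obtain for each $n$ a dissection of $Z$ into $3^n$ hexagons of \emph{level} $n$, one for each triple of circles of level $n$, and the tips of all hexagons of lower level. We also obtain a continuous, piecewise affine map $F_n:Z\to\C$ with two properties:
\begin{enumerate}
\item every linear part of $F_n$ is $L_{c,\pm r}$, where $c$ and $r$ are the center and radius of a circle of the downward packing;
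\item on a tip of a hexagon of level $n$, with label $C$, the maps $F_n,F_{n+1},\dots$ coincide and have linear part $L_C$.
\end{enumerate}
Every circle of the downward packing is the label of some tip.

\subsection{Full measure}
Write $|X|$ for the area of a set $X$. If $e_j$ is a longest side of $T$, then $h_j\le\frac{\sqrt3}2|e_j|$, so
\[
\frac{|E_j|}{|T|}=\frac{|e_j|}{h_j}-1\ge\frac2{\sqrt3}-1>\frac17.
\]
The ears thus occupy at least $\frac18$ of any hexagon, and the tips at least $\frac49\cdot\frac18=\frac1{18}$. So the hexagons of level $n$ have total area at most $(17/18)^n|Z|$. Hence the interiors of the tips, which are disjoint, have full measure in $Z$.

\subsection{Proof of Theorem~\ref{t.main}}
The downward packing is bounded and $Z$ is convex, so by (1) the maps $F_n$ have a common Lipschitz constant. By (2) they converge on the union of the tips, which is dense. They therefore converge uniformly to a Lipschitz map $F$.

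By \eqref{e.m}, the Lipschitz vector field $z+\frac12\overline{F(z)}$ has derivative $m(C)$ inside each tip with label $C$. Its derivative is thus symmetric almost everywhere, so its distributional curl vanishes. As $Z$ is convex, the field is the gradient of a function $u\in C^{1,1}(Z)$. This function is quadratic with Hessian $m(C)$ on each tip with label $C$. Proposition~\ref{p.visc}, applied to the bounded discs of the full packing, gives the viscosity equation. \qed

\medskip
If $C_1,C_2,C_3\in\bbb$, we may take $\ddd=\bbb$ in the last step, which gives the sandpile PDE.

\section{Apollonian triangles and triangulations}
\label{s.tri}

We first restate the definitions of \cite[Section~5]{LPS}. Let $C,C',C''$ be pairwise externally tangent, and write $c(B)$ for the center of a circle $B$. Let $\ccc$ be the family generated from $C',C''$ by adding, for tangent members $B,B'$, the successor $s(B,B')$ of $(C,B,B')$. The angles $\alpha(B)=\arg(c(B)-c(C))$, for $B\in\ccc$, range over part of an interval with endpoints $\alpha(C')$ and $\alpha(C'')$. A continuous curve $\gamma$ on this interval is an \emph{Apollonian curve} for $(C,C',C'')$ if
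\begin{equation}
\label{e.curve}
\gamma(\alpha(B))-\gamma(\alpha(B'))\in\R\sqrt{c(s(B,B'))-c(C)}
\quad\text{for all tangent }B,B'\in\ccc.
\end{equation}
The region between such a curve and its two end tangents is a \emph{degenerate Apollonian triangle}. The \emph{Apollonian triangle} of a circle $C_0$ with parents $C_1,C_2,C_3$ is the region enclosed by Apollonian curves for the three triples $(C_0,C_k,C_l)$, joined at corresponding ends.

An \emph{Apollonian triangulation} consists of a degenerate Apollonian triangle for each initial circle of a downward packing, and an Apollonian triangle for each other circle. Disjoint circles must have disjoint regions. The regions of tangent circles must meet at right angles, at a vertex of the region of the smaller circle.

\begin{proof}[Proof of Theorem~\ref{t.tri}]
In a hexagon with labels $C_1,C_2,C_3$, assign the vertex $p_j$ to the pair $\{C_k,C_l\}$. The children respect this assignment, and they assign $q_j$ to $\{C_0,C_j\}$. So each tangent pair $\{C,B\}$ of the downward packing receives one point $z(C,B)$.

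\emph{Curves.} Let $E=\tri xay$ be an ear with label $C$, where $x=z(C,C')$ and $y=z(C,C'')$. Call $xy$ its base and $xa$, $ay$ its legs. By \eqref{e.child}, one step of the construction replaces $E$ with the two ears
\begin{equation}
\label{e.cut}
\tri\bigl(x,\tfrac{2x+a}3,q\bigr)\quad\text{and}\quad\tri\bigl(q,\tfrac{2y+a}3,y\bigr),\qquad q=\tfrac{x+a+y}3.
\end{equation}
After $n$ steps we have a chain of $2^n$ ears. Their bases join the points $z(C,B)$ for consecutive circles $B$ among the $2^n+1$ members of $\ccc$ created so far. Each tangent pair in $\ccc$ is consecutive at some step.

The legs in \eqref{e.cut} have lengths $\frac13|x-a|$, $\frac13|y-a|$ and $\frac13|x-y|$. So the ears of the chain have diameter $O((2/3)^n)$. The angles $\alpha(B)$ are dense in their interval: one circle of each consecutive pair has level at least $n$, so its radius tends to $0$ uniformly in the pair, and the angle between the two tends to $0$ by the identity \eqref{e.cos}, which holds for any three externally tangent circles. Therefore $\alpha(B)\mapsto z(C,B)$ extends to a continuous curve $\gamma_E$. It satisfies \eqref{e.curve}, because \eqref{e.centers} holds in every hexagon and makes $c_0-c_j$ a positive multiple of $e_j^2$.

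The legs of the chain, together with $xy$, bound the convex polygon that remains of $E$ after $n$ rounds of removing tips. These polygons decrease to a convex set bounded by $xy$ and $\gamma_E$. So the closure $R_E$ of the union of these tips is the region between $\gamma_E$ and the legs of $E$. By induction, the first ear of the chain has vertices
\[
x,\qquad x+3^{-n}(a-x),\qquad x+3^{-n}\bigl(y-x+n(a-x)\bigr).
\]
Its angle at $x$ tends to $0$, so $\gamma_E$ is tangent to the leg $xa$ at $x$. The same argument applies at $y$.

\emph{Triangles.} For an initial circle $C_j$ we have $\ttt_{C_j}=R_{E_j}$, where $E_j$ is an ear of $Z$. This is a degenerate Apollonian triangle. Any other circle $C_0$ is the successor of the labels $C_1,C_2,C_3$ of exactly one hexagon $H=H(p)$. Its tips descend from the three ears $E^j_j=\tri q_lgq_k$, which tile $Q:=\tri q_1q_2q_3$. So $\ttt_{C_0}$ is the union of the three regions $R_{E^j_j}$, which is an Apollonian triangle with vertices $q_1,q_2,q_3$.

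The proof of Lemma~\ref{l.step} shows that $F$ is given by a single affine map on all tips with label $C$, and hence on $\ttt_C$. So $D^2u=m(C)$ in the interior of $\ttt_C$. The union of the sets $\ttt_C$ contains all tips and is therefore dense in $Z$.

\emph{Incidences.} The three initial regions lie in the three ears of $Z$, so any two meet exactly at a common vertex. Now take $C_0$, $H$ and $Q$ as above, so that $\ttt_{C_0}\subset Q\subset\operatorname{int}H$. Let $C\ne C_0$ have level at most that of $C_0$.

If $C$ is not a parent of $C_0$, then the two circles are disjoint. No tip with label $C$ meets $\operatorname{int}H$, so the two regions are disjoint as well.

If $C$ is the parent $C_j$, then $\ttt_C\cap\operatorname{int}H\subset K_j\cup E^k_j\cup E^l_j$. Each of these three triangles meets $Q$ only at $q_j$. For $K_j$, this is because $q_k$ and $q_l$ lie strictly on the other side of the cut. For the ears, it is because $Q\cap H(p^s)=E^s_s$ for each $s$, and two ears of a hexagon share only a vertex. So $\ttt_{C_j}\cap\ttt_{C_0}=\{q_j\}$, a vertex of the region of the smaller circle.

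Finally, at each meeting point $z(C,B)$ the boundary curves of the two regions are tangent to the two sides of a hexagon at one of its vertices $p_j$. These sides are perpendicular by Lemma~\ref{l.adm}.
\end{proof}

\begin{remark}
The rule \eqref{e.cut} is the centroid rule of \cite[Section~6]{LPS}, where it is identified with a construction of Paoletti \cite{Paoletti}. It is also de Rham's corner cutting by trisection \cite{deRham}, read between the midpoints of consecutive sides. Each ear in \eqref{e.cut} has area $|E|/9$, so $|R_E|=\frac49\sum_{n\ge0}(\frac29)^n|E|=\frac47|E|$. This recovers the area ratio $4/7$ found in \cite{LPS}.
\end{remark}

\section{Further Questions}
\label{s.Q}

The identities \eqref{e.child} depend on the quarter turn in the definition of $a_j$. For the triangular lattice, the computations reported in \cite[Section~8]{LPS} suggest a limiting equation that is not given by an Apollonian packing.

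\begin{question}
Does the sandpile PDE of the triangular lattice have fractal, piecewise quadratic solutions generated by finitely many dissection rules for convex polygons?
\end{question}

\end{document}
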